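# Stein Canonical Extensions and Bundles of Flag Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kähler class on a compact complex manifold $M$ defines an affine bundle over $M$, its canonical extension. Greb and Wong asked whether this bundle is a Stein manifold exactly when the tangent bundle of $M$ is nef. We show that if it is Stein, then $M$ is a locally trivial bundle of flag varieties over a manifold $B$ without rational curves, and $B$ is not of general type unless it is a point. We then answer the question affirmatively, in every dimension, for all manifolds whose rational quotient has dimension at most one. In particular, a rationally connected manifold has a Stein canonical extension if and only if it is a flag variety. The question is not settled here for rational quotients of higher dimension.

**Contents**

1. Introduction
2. Preliminaries: Canonical Extensions and Stein Bundles
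3. The Construction of the Discs
4. The Structure of the Manifold

## 1 Introduction

Semipositivity of the tangent bundle of a compact Kähler manifold $M$ can be approached from two sides. The numerical notion is nefness, whose structure theory goes back to Campana and Peternell [7] and to Demailly, Peternell and Schneider [8]. Its central problem, the homogeneity of Fano manifolds with nef tangent bundle, was solved in a recent preprint of Li [15]. Li proves more: a rationally connected projective manifold on which all rational curves are free is a flag variety.

The second approach is function-theoretic. A Kähler class is an element of $H^1(M,\Omega_M)$ and therefore defines an affine bundle $Z_M\to M$, the *canonical extension*. It is a complexification of $M$, and it appears in Donaldson's work on the complex Monge–Ampère equation [9]. For a flag variety it is a complex semisimple coadjoint orbit, and for a torus it is $(\mathbb C^*)^{2n}$. Greb and Wong [10] asked whether $Z_M$ is Stein precisely when $T_M$ is nef, and Höring and Peternell [12] stated this as a conjecture. Müller [19] showed that nefness implies Steinness, assuming a weak form of the Campana–Peternell conjecture which now follows from [15]. The converse is harder, since the holomorphic functions on a Stein manifold come with no growth condition. The results on it in [12, 19] mainly concern manifolds of low dimension.

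It is this converse that we study. We prove that a manifold with Stein canonical extension is a locally trivial bundle of flag varieties over its rational quotient $B$. The base contains no rational curves, and it is not of general type unless it is a point. If $\dim B\le1$, we prove that $T_M$ is nef. Thus the conjecture holds for all rationally connected manifolds, and for all manifolds fibred over a curve with rationally connected general fibre. There is no restriction on the dimension or on the Kähler class.

The proof has two parts. A rational curve which is not free gives rise to holomorphic discs in $Z_M$ whose radii tend to infinity while their boundaries stay in a compact set. We obtain these discs as critical points of a Nevanlinna-type functional, and the critical points exist because a singular complete intersection has a non-trivial Milnor fibre. Together with Li's theorem this produces the flag bundle. Rational curves say nothing about the base or about the way the bundle is twisted. For these we use averaging: Steinness descends along any bundle with reductive structure group.

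We do not prove the full conjecture. The case left open is that of a flag bundle, possibly with a point as fibre, over a base of dimension at least two which has no rational curves and is not of general type.

Section 2 recalls the canonical extension and proves two lemmas on Stein bundles. In Section 3 we construct the discs and show that all rational curves are free. In Section 4 we derive the bundle structure and analyse the base. The results are collected in Theorem 4.5 and Corollary 4.6.

## 2 Preliminaries: Canonical Extensions and Stein Bundles

In this section we fix the notation and collect the facts on Stein spaces needed later. Throughout, $M$ is a connected compact complex manifold of dimension $n$ with Kähler form $\omega$.

### 2.1 The Canonical Extension

Cover $M$ by open sets $U_j$ on which $\omega=i\partial\bar\partial\varphi_j$. The differences $\partial\varphi_j-\partial\varphi_k$ are holomorphic one-forms.

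**Definition 2.1 (Canonical extension).** *The canonical extension $Z_M$ is the affine bundle obtained by gluing the cotangent bundles $T^*U_j$ by $p_j=p_k+\partial\varphi_j-\partial\varphi_k$.*

The covector $\xi=p_j-\partial\varphi_j$ does not depend on $j$. The holomorphic functions on $Z_M$ which are affine on the fibres form a vector bundle $A_M$ on $M$, with an exact sequence
$$0\to\mathcal O_M\to A_M\to T_M\to0 .$$
A *lift* of a holomorphic map $u\colon D\to M$ is a holomorphic map $p\colon D\to Z_M$ over $u$. Lifts exist if $D$ is Stein, and any two differ by a section of $u^*\Omega_M$.

Closed analytic subsets of a Stein manifold are Stein, and so are finite coverings of it and affine bundles over it. In particular, Steinness of $Z_M$ passes to finite étale covers of $M$.

A map $h\colon\mathbb P^1\to M$ is *free* if $h^*T_M$ is nef. Equivalently, $H^1(h^*T_M(-1))=0$. Equivalently again, every section of $h^*\Omega_M$ with a zero vanishes identically. A *flag variety* is a rational homogeneous projective manifold, possibly a point.

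**Theorem 2.2 (Li [15]).** *A rationally connected complex projective manifold $F$ on which every map $\mathbb P^1\to F$ is free is a flag variety.*

### 2.2 Two Lemmas on Stein Bundles

The first lemma is an instance of Weyl's unitary trick.

**Lemma 2.3.** *Let a connected reductive complex Lie group $H$ act holomorphically on a non-empty reduced complex space $V$. Let $Y\to X$ be the bundle with fibre $V$ associated to a holomorphic principal $H$-bundle over a complex manifold $X$. If $Y$ is Stein, then $X$ is Stein.*

*Proof.* Fix $v\in V$ and a maximal compact subgroup $K\subset H$. For $F\in\mathcal O(Y)$ and a point $\epsilon$ of the principal bundle put
$$F^\flat(\epsilon)=\int_KF([\epsilon,kv])\,dk .$$
This function is holomorphic and $K$-invariant, hence $H$-invariant, so $F^\flat\in\mathcal O(X)$. If $F$ is constant on a fibre, then $F^\flat$ takes the same value at the point below. By Cartan's Theorem B we may prescribe constant values of $F$ on the fibres over any closed discrete subset of $X$. Hence $X$ is holomorphically separable and holomorphically convex. ∎

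**Lemma 2.4.** *An affine bundle over a compact Riemann surface, modelled on a non-zero ample vector bundle, is not Stein.*

*Proof.* The vector bundle has a Hermitian metric of positive curvature [6]. Choose a smooth section $\sigma$ of the affine bundle. In a normal holomorphic frame centred at any point, the metric is $1-\Theta|\zeta|^2+O(|\zeta|^3)$ with $\Theta\ge\delta>0$. Modulo holomorphic terms,
$$\sigma=a\bar\zeta+b|\zeta|^2+c\bar\zeta^2+O(|\zeta|^3).$$
Here $\delta$ and the bounds on $a,b,c$ can be taken independent of the point.

Given $\xi_0$ with $|\xi_0|=\varrho$, and $\lambda,\mu\in\mathbb C$, there is a local holomorphic section $s$ with
$$s-\sigma=(1+\lambda\zeta+\mu\zeta^2)\xi_0-a\bar\zeta-b|\zeta|^2-c\bar\zeta^2+O(|\zeta|^3).$$
We choose $\lambda$, with $|\lambda|\le|a|/\varrho$, to remove the linear part of $|s-\sigma|^2$. We then choose $\mu$ to remove its terms in $\zeta^2$ and $\bar\zeta^2$. The coefficient of $|\zeta|^2$ is at most $2|a|^2+2|b|\varrho-\delta\varrho^2$, which is negative for large $\varrho$.

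So for large $\varrho$, every point of the compact ball bundle of radius $\varrho$ around $\sigma$ is the centre of an embedded holomorphic disc contained in that ball bundle. A strictly plurisubharmonic function could not attain a maximum there. ∎

## 3 The Construction of the Discs

In this section we assume that $M$ carries a non-free rational curve, and we construct holomorphic discs in $Z_M$ which cannot exist in a Stein manifold. We first choose the curve and place it in a finite-dimensional family of discs in $M$. We then find critical points in this family and lift them.

### 3.1 Non-Free Curves of Least Degree

Put $\deg h=\frac1{2\pi}\int h^*\omega$. By Gromov compactness [17, Ch. 5], the degree takes only finitely many values below any given bound. Let $\ell>0$ be the least degree of a non-free map. The following is a version of Mori's bend-and-break lemma.

**Lemma 3.1.** *For $y\ne z$ in $M$, let $\mathcal N$ be the analytic set of non-free maps $h$ of degree $\ell$ with $h(0)=y$ and $h(\infty)=z$. Then the orbits of the action $h(\zeta)\mapsto h(\lambda\zeta)$ of $\mathbb C^*$ are open in $\mathcal N$.*

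*Proof.* We first show that $\mathcal N/\mathbb C^*$ is compact. Let $h_\nu\in\mathcal N$, and choose sections $\alpha_\nu$ of $h_\nu^*\Omega_M$ of supremum norm one which vanish at $0$. A subsequence of the $h_\nu$ converges to a stable map with two marked points, and we may assume that the $\alpha_\nu$ converge on each component.

Each neck is mapped into a coordinate ball, where the $\alpha_\nu$ are bounded holomorphic functions on annuli of diverging modulus. Hence the limits agree at the nodes, and by the maximum principle they do not all vanish. We obtain a non-zero section of the pulled back cotangent bundle which vanishes at the first marked point.

Suppose the limit curve is reducible. A constant end component would carry both marked points, which is impossible as $y\neq z$. So at least two components are non-constant. All components then have degree less than $\ell$ and are free, and the section vanishes on one component after another. This contradiction shows that the limit lies in $\mathcal N$.

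By the maximum principle, invariant holomorphic functions on $\mathcal N$ are therefore locally constant. Let $a_j$ be a component of the $j$-th Taylor coefficient of $h$ at $0$, where $j\geq1$, and define $b_k$ likewise at $\infty$. Then $a_j^kb_k^j$ is invariant. Near a given map we fix a non-zero $b_k$ and use the action to make it constant. All $a_j$ are then locally constant, and they determine $h$. ∎

### 3.2 The Space of Discs

Fix a non-free map $f$ of degree $\ell$ with $f(0)\ne f(\infty)$. Choose a coordinate ball $U$ around $f(\infty)$ and a potential $\varphi$ on $U$. After rescaling $\zeta$, the set $\{|\zeta|\ge1/2\}\cup\{\infty\}$ is mapped into a compact subset of $U$. Fix $N\ge1$ such that $f^*T_M(N)$ is globally generated.

Let $\mathcal M$ be the set of holomorphic maps $u\colon\{|\zeta|<2\}\to M$ close to $f$ whose Laurent expansion on $1/2<|\zeta|<2$, in the chart $U$, has the form
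$$u(\zeta)=\sum_{j\le N}u_j\zeta^j .$$
Let $E_u$ be the bundle on $\mathbb P^1$ obtained by gluing $u^*T_M$, by means of the chart, to the trivial bundle on $|\zeta|>1/2$.

The set $\mathcal M$ is a complex manifold with $T_u\mathcal M=H^0(E_u(N\cdot\infty))$. Indeed, glue a neighbourhood of the graph of $f$ over $|\zeta|<2$ to a neighbourhood of the zero section of $(\{|\zeta|>1/2\}\cup\{\infty\})\times\mathbb C^n$ by $x=f(\zeta)+\zeta^Nx'$. The elements of $\mathcal M$ are the small deformations of the resulting compact curve. Its normal bundle $f^*T_M(N)$ has vanishing $H^1$, so Kodaira's theorem [14] applies. We shrink $\mathcal M$ whenever convenient. In particular, all $E_u(N)$ are globally generated.

On $\mathcal M$ we have the holomorphic maps
$$y(u)=u(0),\qquad z(u)=u_0,\qquad \Phi(u)=(u_1,\dots,u_N).$$
The map $y$ is a submersion. The set $\Phi^{-1}(0)$ is a neighbourhood of $f$ in the space of maps $\mathbb P^1\to M$, and on it $z(h)=h(\infty)$. At $h\in\Phi^{-1}(0)$, the differential of $(y,\Phi)$ has cokernel $H^1(h^*T_M(-1))$. So it is surjective exactly when $h$ is free.

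Let $\Xi$ be the vector field $u\mapsto\zeta u'(\zeta)$ on $\mathcal M$. It annihilates $y$ and $z$, and $\Xi u_j=ju_j$.

Choose a potential $\psi$ near $f(0)$. We express a lift $p$ of $u$ as a covector by means of $\varphi$ on the unit circle, and by means of $\psi$ at the origin. For $v\in T_u\mathcal M$ put
$$\vartheta_u(v)=\langle p(0),v(0)\rangle-\frac1{2\pi}\int_0^{2\pi}\langle p,v\rangle(e^{i\theta})\,d\theta .\tag{3.1}$$

**Lemma 3.2.** *The form $\vartheta$ is independent of the lift, holomorphic and closed, and $\vartheta(\Xi)=\ell$.*

*Proof.* Independence of the lift is the mean value property. Lifts can be chosen to depend holomorphically on $u$, so $\vartheta$ is holomorphic.

Consider the modified Nevanlinna characteristic
$$\tau(u)=\frac1{2\pi}\int_{|\zeta|<1}\log\frac1{|\zeta|^2}\,u^*\omega+\psi(u(0))-\frac1{2\pi}\int_0^{2\pi}\varphi(u(e^{i\theta}))\,d\theta .$$
In any chart $\langle p,v\rangle$ is holomorphic in $\zeta$. Hence the $(1,0)$-derivative of $u^*\omega$ in the direction $v$ is $-i\partial\bar\partial\langle\xi,v\rangle$. Jensen's formula now gives $\partial\tau=\vartheta$, so $\vartheta$ is closed.

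Finally, $\vartheta(\Xi)=-\frac1{2\pi i}\oint\langle p,du\rangle$, and $p=\xi+\partial\varphi$ on the circle. By Stokes' theorem,
$$\oint\langle\xi,du\rangle=-i\int_{|\zeta|<1}u^*\omega .$$
Likewise $\oint u^*\partial\varphi$ is $-i$ times the integral of $\omega$ over a disc in $U$ which closes up $u$ to a sphere. This sphere is homotopic to $f$, so the two terms add up to $-2\pi i\ell$. ∎

Let $\Sigma\subset\mathcal M$ be the level set through $f$ of a primitive of $\vartheta$. It is a smooth hypersurface transverse to $\Xi$. We measure $\Phi$ by the weighted norm $\rho$ defined by
$$\rho^{2q}=\Gamma(\Phi),\qquad \Gamma(u_1,\dots,u_N)=\sum_{j=1}^N|u_j|^{2q/j},\qquad q=N!.$$
The polynomial $\Gamma$ is weighted homogeneous, so the origin is its only critical point. Where $\rho>0$ we have
$$\partial\log\rho^2=\sum_{j=1}^N\langle\kappa_j,du_j\rangle,\qquad|\kappa_j|\le C\rho^{-j},\qquad(\partial\log\rho^2)(\Xi)=1 .\tag{3.2}$$

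### 3.3 Critical Points

The existence of critical points rests on the following local statement.

**Lemma 3.3.** *Let $\Phi_b$ be a holomorphic family of maps from a neighbourhood of $0\in\mathbb C^m$ to $\mathbb C^k$, where $k=nN$. Suppose that $0$ is the only zero of $\Phi_{b_0}$ at which $\Phi_{b_0}$ is not a submersion. Let $\eta>0$, and let $V$ be a neighbourhood of $0$. If $b$ is close enough to $b_0$, and $\Phi_b$ is a submersion at all its zeros in $V$, then $g_b=\Gamma\circ\Phi_b$ has a critical point in $V$ with value in $(0,\eta]$.*

*Proof.* Choose a closed Milnor ball $\mathbb B\subset V$, and put $X_b=\Phi_b^{-1}(0)\cap\mathbb B$. Thus $X_{b_0}$ is a cone and is transverse to $\partial\mathbb B$. Decrease $\eta$ so that $g_{b_0}$ has no critical value in $(0,\eta]$ on $\mathbb B$, and so that $\Phi_{b_0}|_{\partial\mathbb B}$ is a submersion where $g_{b_0}\le\eta$. The second property persists for $b$ near $b_0$, and $\eta$ remains a regular value. Hence the sets
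$$Y_b=\{x\in\mathbb B: g_b(x)\le\eta\}$$
are all homeomorphic. Moreover, $g_b|_{\partial\mathbb B}$ has no critical value in $(0,\eta]$.

Suppose that $g_b$ has no critical value in $(0,\eta]$ on $\mathbb B$. Then $Y_b$ retracts by deformation onto each smaller positive sublevel set. These sets shrink to the compact triangulable set $X_b$, so $Y_b$ and $X_b$ have the same homology. The same applies to $b_0$. Therefore $X_b$ has the homology of a point.

In particular $X_b\neq\emptyset$, which forces $m\ge k$. Then $\Phi_{b_0}$ defines a singular complete intersection with an isolated singularity, and $X_b$ is its Milnor fibre. The reduced homology of this fibre in degree $m-k$ has rank equal to the Milnor number, which is positive [16]. This is a contradiction. ∎

**Proposition 3.4.** *There are points $u^\nu$ in a compact subset of $\Sigma$, and a bounded sequence of covectors $c^\nu\in\mathbb C^n$, such that $0<\rho(u^\nu)\to0$ and*
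$$\partial\log\rho^2=\langle c^\nu,dz\rangle\quad\text{on }T_{u^\nu}\Sigma\cap\ker dy .\tag{3.3}$$

*Proof.* Let $S\subset\Sigma\cap\Phi^{-1}(0)$ be the analytic set of non-free maps. Put $y_0=f(0)$ and $S_0=S\cap\{y=y_0\}$. By Lemma 3.1, $z|_{S_0}$ has discrete fibres. So we can move to a smooth point of $S_0$ at which $z|_{S_0}$ is an immersion. Choose components $t=(t_1,\dots,t_s)$ of $z$ which are coordinates on $S_0$ there. Complete them to coordinates $(y,t,x)$ on $\Sigma$ such that
$$S_0=\{y=y_0,\ x=0\}.$$

We let $x$ range over a small closed ball and write $\Phi_{y,t}(x)$. Call $(y,t)$ *regular* if $\Phi_{y,t}$ is a submersion at all its zeros. Recall that $(y,\Phi)$ is a submersion at the free maps. Sard's theorem, applied to the function $t$ on the manifold of free maps with given $y$, yields two facts.

- For almost all $t$, the point $x=0$ is the only zero of $\Phi_{y_0,t}$ at which it is not a submersion.
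- If $y\notin y(S)$, then $(y,t)$ is regular for almost all $t$.

At a non-free map $h$, the evaluation $H^0(h^*T_M)\to T_{h(0)}M$ is not surjective. Hence $y(S)$ has measure zero. On a compact coordinate neighbourhood it is subanalytic, so curve selection [3] gives a real analytic arc $y(r)$ with $y(0)=y_0$ and $y(r)\notin y(S)$ for $r>0$. The set of $(r,t)$ for which $(y(r),t)$ is not regular is subanalytic and has empty interior. So for almost all $t$, the pair $(y(r),t)$ is regular for all sufficiently small $r>0$.

Let $\gamma(r,t)$ be the least positive critical value of $\Gamma\circ\Phi_{y(r),t}$. By Lemma 3.3, for almost all $t$ it exists for small $r>0$ and tends to $0$ with $r$. Choose a corresponding critical point $x(r,t)$ depending subanalytically on $(r,t)$.

We now apply Pawłucki's Puiseux theorem with parameters [20]. It gives an integer $e\geq1$ and an open set of values of $t$ on which $x(r^e,t)$ is real analytic up to $r=0$. On that set
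$$\gamma(r^e,t)=r^a\gamma_0(r,t),$$
where $\gamma_0$ is real analytic and $\gamma_0(0,\cdot)\not\equiv0$. For a general $t$ in this set, $\gamma\to0$ and $\partial_t\log\gamma$ stays bounded as $r\to0$.

Since $x(r,t)$ is a critical point, the $x$-derivative of $\log\rho^2$ vanishes there, and its $t$-derivative equals $q^{-1}\partial_t\log\gamma$. The $t_i$ are components of $z$, so (3.3) follows. ∎

### 3.4 Lifting to the Canonical Extension

It remains to turn equation (3.3) into a lift with bounded boundary values.

**Theorem 3.5 (Freeness of rational curves).** *If $Z_M$ is Stein, then every map $\mathbb P^1\to M$ is free.*

*Proof.* Suppose not, and let $u=u^\nu$, $c=c^\nu$ and $\rho=\rho(u^\nu)$ be as in Proposition 3.4. All constants below are independent of $\nu$. On $\ker dy\subset T_u\mathcal M$ we have
$$\vartheta=\ell\big(\partial\log\rho^2-\langle c,dz\rangle\big).\tag{3.4}$$
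Indeed, both sides vanish on $T_u\Sigma\cap\ker dy$, and both take the value $\ell$ on $\Xi$.

Choose lifts $p^0$ of the maps $u$ which are uniformly bounded on $|\zeta|\le3/2$, and put
$$P(\zeta)=\ell\Big(c-\sum_{j=1}^N\kappa_j\zeta^{-j}\Big).$$
By (3.1) and (3.2), equation (3.4) says that
$$\oint_{|\zeta|=1}\langle p^0-P,v\rangle\,\frac{d\zeta}{\zeta}=0$$
for all $v\in H^0(E_u(N\cdot\infty))$ with $v(0)=0$. By Serre duality, the class of $p^0-P$ in $H^1(E_u^*(-(N+1)\cdot\infty))$ vanishes. Hence
$$p^0+\alpha=P+Q\qquad\text{on }2/3<|\zeta|<3/2 .$$
Here $\alpha$ is a holomorphic section of $u^*\Omega_M$ on $|\zeta|<3/2$, and $Q$ is holomorphic on $|\zeta|>2/3$ with $Q=O(\zeta^{-N-1})$ at infinity.

On this annulus $|p^0-P|\le C\rho^{-N}$. We claim that also $|Q|\le C\rho^{-N}$ on the unit circle. Otherwise divide the equation by the maximum of $|Q|$ on that circle. By the maximum principle and Montel's theorem, a subsequence of the rescaled pairs $(\alpha,Q)$ converges to a non-zero section of $E^*_{u'}(-N-1)$ for some $u'\in\mathcal M$. This is impossible, since $E_{u'}(N)$ is globally generated. Consequently
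$$|Q(\zeta)|\le C\rho^{-N}|\zeta|^{-N-1}\qquad\text{for }|\zeta|\ge1 .$$

Fix a small $\varepsilon>0$ and put $R=\varepsilon/\rho$. Since $|u_j|\le\rho^j$ for $j\geq1$, the Laurent series of $u$ maps $1\le|\zeta|\le R$ into a fixed compact subset of $U$. So $u$ extends to $|\zeta|\le R$, and the lift $p^0+\alpha$ extends by $P+Q$. On $|\zeta|=R$ we have
$$|P|\le C\Big(1+\sum_{j=1}^N\varepsilon^{-j}\Big),\qquad|Q|\le C\rho\,\varepsilon^{-N-1}.$$
We have obtained holomorphic discs in $Z_M$, of radii $R\to\infty$, whose boundaries lie in one compact set.

Embed $Z_M$ as a closed submanifold of a complex vector space. The discs are uniformly bounded by the maximum principle. By Cauchy's estimate, their derivatives tend to zero on the unit disc. But their projections to $M$ stay close to the non-constant map $f$, a contradiction. ∎

## 4 The Structure of the Manifold

In this section we determine the shape of $M$. Freeness of the rational curves makes the rational quotient a bundle of flag varieties. We then apply Lemma 2.3 twice, first to restrict the base, and then to show that over an elliptic curve the bundle is flat.

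### 4.1 The Rational Quotient

The rational quotient of $M$ is an almost holomorphic map whose general fibres are rationally connected projective manifolds. Every rational curve meeting a very general fibre is contained in it [5]. That freeness forces fibrations to be smooth is a principle going back to [8].

**Proposition 4.1.** *Suppose that every map $\mathbb P^1\to M$ is free. Then the rational quotient is a locally trivial holomorphic fibration $\pi\colon M\to B$ whose fibre $F$ is a flag variety. The base $B$ is a compact Kähler manifold without rational curves.*

*Proof.* Let $r$ be the dimension of the general fibre, and let $\mathcal F\subset T_M$ be the saturated subsheaf tangent to the fibres. Every rational curve deforms to one in a very general fibre. If $r=0$, there are thus no rational curves and nothing is left to prove.

For $h\colon\mathbb P^1\to M$ let $h^+\subset h^*T_M$ be the ample part. If $h$ lies in a general fibre, then $h^+\subset h^*\mathcal F$, because the normal bundle of the fibre is trivial. The rank of $h^+$ is lower semicontinuous, so it is always at most $r$.

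We claim that every $x\in M$ lies on a curve with $\operatorname{rk}h^+=r$. A very free curve in a general fibre has this rank. Let $\mathcal H$ be its connected component in the space of two-pointed stable maps of genus zero. This space is compact. Since all rational curves are free, it is a complex orbifold [21], the first evaluation $\mathrm{ev}_1$ is a submersion, and maps with smooth domain are dense in every fibre of $\mathrm{ev}_1$.

The image of $(\mathrm{ev}_1,\mathrm{ev}_2)$ is irreducible of dimension at least $n+r$, and it projects onto $M$. So its fibre over $x$ has dimension at least $r$. Hence there is a map $h$ with $h(0)=x$ for which the evaluation
$$H^0(h^*T_M(-0))\to T_{h(\infty)}M$$
has rank at least $r$. Its image is the fibre of $h^+$, and the claim follows.

Near such an $h$ the ample part has constant rank and varies holomorphically. It agrees with $\mathcal F$ for general $h$, and $h\mapsto h(0)$ is a submersion. Therefore $\mathcal F$ is a subbundle near $x$.

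A regular foliation on a compact Kähler manifold with one compact rationally connected leaf is the relative tangent bundle of a submersion $\pi\colon M\to B$ [11, Cor. 2.11]. The base is Kähler, by integration of $\omega^{r+1}$ along the fibres. The fibres are Kähler with $h^{2,0}=0$, hence projective.

Every rational curve deforms into a fibre, so it has degree zero against a Kähler class of $B$ and itself lies in a fibre. By the claim, each fibre contains a very free curve and is rationally connected. On any rational curve, the tangent bundle of the fibre is the kernel of a surjection from a nef bundle to a trivial one, so it is nef. By Theorem 2.2 all fibres are flag varieties. These are rigid [4], so $\pi$ is locally trivial.

Finally, a flag bundle over $\mathbb P^1$ has a section. A rational curve in $B$ would thus lift to one in $M$ which lies in no fibre. ∎

### 4.2 The Bundle of Splittings

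From now on $Z_M$ is Stein, so that Theorem 3.5 and Proposition 4.1 apply. Let $G=\operatorname{Aut}^0(F)$, a semisimple group with Lie algebra $\mathfrak g=H^0(F,T_F)$. It has finite index in $\operatorname{Aut}(F)$. After a finite étale base change, $M$ is therefore associated to a principal $G$-bundle $\mathcal P$ over $B$. This base change affects neither the nefness of $T_M$ nor the Kodaira dimension of $B$.

The bundle $\pi^*\Omega_B$ acts on $Z_M$ by translations. The quotient $Z_{M/B}$ restricts on each fibre to the canonical extension $Z_F$. Since $H^0(F,\Omega_F)=0$, isomorphisms between such affine bundles on $F$ are unique. So $G$ acts on $Z_F$, and $Z_{M/B}=\mathcal P\times_GZ_F$.

Let $A_{M/B}\subset A_M$ be the bundle of affine functions on $Z_{M/B}$. We have $H^1(F,\mathcal O_F)=H^1(F,T_F)=0$ by [4], and $H^0(F,A_F)=\mathbb C\oplus\mathfrak g$ by complete reducibility. Taking direct images gives an exact sequence
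$$0\to\mathcal E\to\pi_*A_M\to T_B\to0,\qquad\mathcal E=\pi_*A_{M/B}=\mathcal O_B\oplus\operatorname{ad}\mathcal P .\tag{4.1}$$
Its quotient by $\mathcal O_B$ is the Atiyah sequence of $\mathcal P$, with middle term $\pi_*T_M$. Let $\mathcal C\to B$ be the affine bundle of pointwise splittings of (4.1). It is modelled on $\Omega_B\otimes\mathcal E$.

A splitting $s$ over $b$ assigns to each $w\in T_bB$ an affine function $s(w)$ on $Z_M|_{\pi^{-1}(b)}$. Translation by $\beta\in T_b^*B$ adds $\beta(w)$ to this function. Hence the common zero set of the functions $s(w)$ is a section of $Z_M\to Z_{M/B}$ over $b$.

**Proposition 4.2.** *The manifold $\mathcal C$ is Stein.*

*Proof.* The manifold $Z_M\times_B\mathcal C$ is an affine bundle over $Z_M$, hence Stein. The zero sets just described form a closed submanifold of it which is isomorphic to $Z_{M/B}\times_B\mathcal C$. This is the bundle over $\mathcal C$ with fibre $Z_F$ associated to the pullback of $\mathcal P$. Now apply Lemma 2.3. ∎

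**Theorem 4.3 (The base).** *If $\dim B>0$, then $B$ is not of general type.*

*Proof.* Suppose it is. Then $B$ is Kähler and Moishezon, hence projective. As it has no rational curves, $K_B$ is ample [13]. By the existence of a Kähler–Einstein metric, $\Omega_B$ is semistable of positive slope for this polarization.

Let $\mathfrak p\subset\operatorname{ad}\mathcal P$ be the term of the Harder–Narasimhan filtration which consists of the non-negative slopes. Outside a set of codimension two, $\mathfrak p$ is the adjoint bundle of a reduction of $\mathcal P$ to a parabolic subgroup [1]. The Atiyah bundle of this reduction lies in $\pi_*T_M$. Its preimage in $\pi_*A_M$ is an extension of $T_B$ by $\mathcal O_B\oplus\mathfrak p$.

Let $C\subset B$ be a general complete intersection curve of high degree, or $C=B$ if $\dim B=1$. It avoids the exceptional set. By the theorem of Mehta and Ramanathan [18], $\Omega_B|_C$ is ample and $\mathfrak p|_C$ is nef. The splittings of the smaller extension form a closed affine subbundle of $\mathcal C|_C$, modelled on the ample bundle
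$$\big(\Omega_B\otimes(\mathcal O_B\oplus\mathfrak p)\big)\big|_C .$$
It is Stein by Proposition 4.2, contrary to Lemma 2.4. ∎

### 4.3 Flatness over an Elliptic Curve

Over an elliptic curve, $\mathcal C$ can be Stein even if $\mathcal P$ is not flat, so we have to return to $Z_M$ itself. The description of the Atiyah class used below follows Atiyah [2]; for principal bundles it is due to Azad and Biswas [22].

**Theorem 4.4 (Flatness).** *If $B$ is an elliptic curve, then $\mathcal P$ has a holomorphic connection and $T_M$ is nef.*

*Proof.* Fix a generator $\eta\in H^1(B,\Omega_B)$. Serre duality and the Killing form $\mathsf k$ identify $H^1(B,\Omega_B\otimes\operatorname{ad}\mathcal P)$ with the dual of $\mathfrak h=H^0(B,\operatorname{ad}\mathcal P)$. We normalize the duality so that $\chi\otimes\eta$ corresponds to $\mathsf k(\chi,\cdot)$ for $\chi\in\mathfrak h$. The Atiyah class $\operatorname{at}(\mathcal P)$ vanishes on those elements of $\mathfrak h$ which act nilpotently on $\operatorname{ad}\mathcal P$ [2, Prop. 18].

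The Lie algebra $\mathfrak h$ belongs to the linear algebraic group $\operatorname{Aut}(\mathcal P)$. Let $\mathfrak t\subset\mathfrak h$ be the Lie algebra of a maximal torus. The form $\mathsf k$ is non-degenerate on $\mathfrak t$, so there is $\chi\in\mathfrak t$ with $\operatorname{at}(\mathcal P)=\mathsf k(\chi,\cdot)$ on $\mathfrak t$.

The space $\mathfrak h$ is spanned by $\mathfrak t$, by nilpotent elements commuting with $\mathfrak t$, and by vectors of non-zero weight, which are nilpotent too. Both functionals vanish on elements of the last two kinds. Therefore $\operatorname{at}(\mathcal P)=\chi\otimes\eta$. Up to a sign, which we absorb in $\chi$, the extension class of (4.1) is thus
$$I\otimes\eta,\qquad I=(c,\chi)\in H^0(B,\mathcal E),$$
for some $c\in\mathbb C$.

Suppose that $\chi\ne0$. We regard $I$ as a holomorphic function on $Z_{M/B}$ and put $Y=\{I=0\}$. Choose a cocycle $\eta_{jk}$ representing $\eta$, and local splittings $s_j$ of (4.1) with
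$$s_j-s_k=I\otimes\eta_{jk}.$$
The local sections of $Z_M\to Z_{M/B}$ defined by the $s_j$ then agree over $Y$. So $Y$ is isomorphic to a closed analytic subset of $Z_M$, and it is Stein.

The section $\chi$ is semisimple at every point, and the invariant polynomials are constant on it. It thus takes values in a single adjoint orbit, say that of $\chi_0\in\mathfrak g$. Hence it reduces $\mathcal P$ to the centralizer $L$ of $\chi_0$, a connected reductive group. The space $Y$ is associated to this $L$-bundle, with fibre
$$V=\{c+\chi_0=0\}\subset Z_F .$$
The fibre $V$ is not empty, because $c+\chi_0$ is a non-constant affine function on the fibre of $Z_F$ over any point where the vector field $\chi_0$ does not vanish. By Lemma 2.3 the compact curve $B$ is Stein, which is absurd.

Hence $\chi=0$, and $\mathcal P$ has a holomorphic connection. It is flat, with abelian monodromy. So $\operatorname{ad}\mathcal P$ is a successive extension of line bundles of degree zero, and it is nef. The relative tangent bundle $T_{M/B}$ is a quotient of $\pi^*\operatorname{ad}\mathcal P$, and $T_M$ is an extension of a trivial bundle by $T_{M/B}$. Quotients and extensions of nef bundles are nef [8], so $T_M$ is nef. ∎

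### 4.4 The Conjecture for Small Rational Quotients

We can now put the pieces together.

**Theorem 4.5 (Manifolds with Stein canonical extension).** *Let $M$ be a connected compact Kähler manifold whose canonical extension is Stein for some Kähler class.*

*i.) The rational quotient $M\to B$ is a locally trivial holomorphic fibration with a flag variety as fibre, and $B$ contains no rational curve.*

*ii.) The base $B$ is not of general type unless it is a point.*

*iii.) If $\dim B\le1$, then $T_M$ is nef.*

*Proof.* Part i.) is Theorem 3.5 together with Proposition 4.1, and part ii.) is Theorem 4.3. If $B$ is a point, then $M$ is a flag variety and $T_M$ is globally generated. If $B$ is a curve, it is elliptic by i.) and ii.), and Theorem 4.4 applies. ∎

**Corollary 4.6.** *Let $M$ be a connected compact Kähler manifold whose rational quotient has dimension at most one. Then the following are equivalent:*

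*i.) $Z_M$ is Stein for some Kähler class.*

*ii.) $Z_M$ is Stein for every Kähler class.*

*iii.) $T_M$ is nef.*

*If $M$ is rationally connected, these conditions hold if and only if $M$ is a flag variety.*

*Proof.* Clearly ii.) implies i.), and i.) implies iii.) by Theorem 4.5. Müller [19] proved that iii.) implies ii.), provided that Fano manifolds with nef tangent bundle have big tangent bundle. By Theorem 2.2 such manifolds are flag varieties, for which this holds. The last statement is the case where $B$ is a point. ∎

The following example shows that Section 4 detects obstructions which are invisible to rational curves.

**Example 4.7.** Let $E_1,\dots,E_k$ be vector bundles on a curve $C$ of positive genus, and put
$$M=\mathbb P(E_1)\times_C\dots\times_C\mathbb P(E_k).$$
All rational curves on $M$ lie in fibres and are free. If $C$ has genus at least two, no canonical extension of $M$ is Stein. If $C$ is elliptic, Theorem 4.4 shows that a Stein canonical extension can exist only when every $E_j$ is semistable. Conversely, $T_M$ is nef in that case, so all canonical extensions are Stein.
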